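\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Form Boundedness of Schr\"odinger Operators of Arbitrary Order
via Ball Campanato-Type Spaces
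\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35;
Secondary 35J10, 31C15, 42B25, 42B35, 47G40.
\endgraf {\it Key words and phrases.} form boundedness, Sobolev multiplier,
fractional integral, capacity, ball Banach function space, Campanato-type space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
Let $s,t\in(0,\infty)$ and let $X$ and $Y$ be ball Banach function spaces on $\rn$ such
that the Hardy--Littlewood maximal operator is bounded on them and on their associate
spaces. We determine all the distributions $V$ that multiply the Bessel potential space
$H^{s,X}$ into $H^{-t,Y}$, by means of two conditions of ball Campanato type. When $X=Y$,
and more generally under an index condition, we then show that these conditions are trace
inequalities for two fractional integrals of $V$. In particular, for every $s$, a
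distribution $V$ is form bounded with respect to $(-\Delta)^s$ if and only if
$\int_K|(1-\Delta)^{-s/2}V|^2\,dx\le C\capa_{s,2}(K)$ for all compact sets $K$. This extends
the criterion of Maz'ya and Verbitsky to the missing range $1<s\le n/2$, and hence to all
polyharmonic operators. We also obtain its homogeneous version and characterize the
multipliers from $H^{s,p}$ to $H^{-t,q}$ for all $p,q\in(1,\infty)$. The proofs combine
testing on families of cubes, a splitting of the fractional integral into a local part and
a tail, and a decomposition of test functions along the level sets of a potential.}
\end{minipage}
\end{center}

\section{Introduction}

Let $s\in(0,\infty)$. A distribution $V$ on $\rn$ is said to be \emph{form bounded} with
respect to $(-\Delta)^s$ if, for some constant $C$ and all $u\in C_c^\infty(\rn)$,
\begin{equation}\label{form}
\left|\langle V,|u|^2\rangle\right|\le
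C\left[\|(-\Delta)^{s/2}u\|_{L^2}^2+\|u\|_{L^2}^2\right].
\end{equation}
This inequality is the starting point for defining the Schr\"odinger operator
$(-\Delta)^s+V$ by quadratic forms. For a nonnegative measure $V$ it is the classical trace
inequality, which is characterized by capacities (see \cite[Chapter 7]{AH}). For a general
$V$, cancellation has to be taken into account. Maz'ya and Verbitsky \cite{MV02} solved the
problem for $s=1$: \eqref{form} holds exactly when $V=\operatorname{div}\vec h+h_0$, where
$|\vec h|^2$ and $|h_0|^2$ satisfy the trace inequality. They then treated $s=1/2$ in
\cite{MV04}. Other orders $s\in(0,1)$ were reached by Cascante, F\`abrega, and Ortega
\cite{CFO} on the line and by Cascante and Ortega \cite{CO} on $\rn$. For $s>n/2$ the
Sobolev space is an algebra and the answer is a uniformly local Sobolev space (see
\cite{NS,BS}). As far as we know, the range $1<s\le n/2$ has remained open. It contains the
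operator $\Delta^2+V$ in every dimension $n\ge4$.

Inequality \eqref{form} is the case $s=t$ and $p=q=2$ of a wider problem, which is to
describe the pointwise multipliers from $H^{s,p}$ to $H^{-t,q}$. Sufficient conditions and
several special cases can be found in the monograph of Maz'ya and Shaposhnikova \cite{MS}.
Lemari\'e-Rieusset and Gala \cite{LG} settled the homogeneous problem for $p=q=2$ and
$s\ne t$; see also Germain \cite{Ge} for the relation to paraproducts. Belyaev and Shkalikov
\cite{BS} identified the multipliers with uniformly local spaces under conditions of
Strichartz type, which require high smoothness. We know of no characterization for general
indices.

The tools that we use come from another direction. Ball Banach function spaces, introduced
by Sawano et al.\ \cite{SHYY}, provide a common setting for weighted, variable, and
mixed-norm Lebesgue spaces and for Morrey spaces. Zhang et al.\ \cite{ZHYY} attached to them
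the ball Campanato-type spaces, in which a function is tested on a whole finite family of
balls with coefficients. Chen, Jia, and Yang \cite{CJY} studied fractional integrals on
these spaces. On each ball of the family they split the fractional integral into a local
part and a tail, and they let the decay of the kernel pay for dilating all the balls at
once. For the converse they use duality, together with a decomposition of molecules into
atoms carried by an increasing chain of balls.

Here we adapt this scheme to the multiplier problem. We introduce a space $\cL^{s,t}_{X,Y}$
of distributions, in which a family of cubes is normalized by a capacity (Definition
\ref{def-L}). We prove that the multipliers from $H^{s,X}$ to $H^{-t,Y}$ form precisely the
space $\cL^{s,t}_{X,Y}\cap\cL^{t,s}_{Y',X'}$ (Theorem \ref{thm-1}). Under an index condition,
which always holds when $X=Y$, we show that $V\in\cL^{s,t}_{X,Y}$ if and only if
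$(1-\Delta)^{-t/2}V$ is a function satisfying a trace inequality (Theorem \ref{thm-2}). For
Lebesgue spaces this solves the problem for all $s,t\in(0,\infty)$ and $p,q\in(1,\infty)$
(Theorem \ref{thm-Leb}). In particular, for every $s\in(0,\infty)$, \eqref{form} is
equivalent to
\[
\int_K\left|(1-\Delta)^{-s/2}V\right|^2dx\le C\capa_{s,2}(K)
\quad\text{for all compact sets }K
\]
(Theorem \ref{thm-Sch}). The homogeneous inequality is characterized in Theorem
\ref{thm-hom}.

The main difficulty is necessity. The product $uv$ is a sum of two paraproducts in the sense
of Bony \cite{Bo}, and one has to bound each of them from a bound for their sum. The method
of \cite{MV02} divides by a power of an equilibrium potential. We avoid division. We sort
compactly supported atoms along the level sets of a potential, which replace the chain of
balls in \cite{CJY}, and we multiply each group by a function that is constant on its
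support (Proposition \ref{plateau}). Random signs, used as in Hyt\"onen \cite{Hy}, turn the
sum of these products into an average of single products. The construction of the cutoff
functions combines the smooth truncation of potentials due to Maz'ya, Adams, and Dahlberg
(see \cite[Section 3.3]{AH}), positive majorants in the spirit of Netrusov (see
\cite[Chapter 4]{AH}), and the telescoping argument of Meyer \cite{Me}.

The article has three further sections. Section \ref{s2} contains the definitions and our
two assumptions. In Section \ref{s3} we prove the criterion of Campanato type (Subsection
\ref{s31}) and convert it into trace inequalities (Subsection \ref{s32}). In Section
\ref{s4} we apply these results to Lebesgue spaces, to Schr\"odinger operators, and to four
other scales of function spaces.

We close with some notation. Let $\mathbb N:=\{1,2,\ldots\}$ and
$\zz_+:=\mathbb N\cup\{0\}$. All function spaces are over $\rn$, and the pairing
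$\langle\cdot,\cdot\rangle$ is bilinear. We write $A\ls B$ if $A\le CB$ with $C$ depending
only on the dimension, the indices, and the spaces, and $A\sim B$ if $A\ls B\ls A$. Cubes
have edges parallel to the axes. For a cube $Q$, we denote by $\ell(Q)$ its edge length, by
$aQ$ the closed concentric cube of edge length $a\ell(Q)$, and by $f_Q$ the mean of $f$ over
$Q$. The set of half-open dyadic cubes of edge length $2^{-j}$ is $\cQ_j$, and
$\cQ:=\bigcup_{j\in\zz_+}\cQ_j$. Sums over cubes run over $\cQ$ unless we say otherwise. The
exponent conjugate to $p$ is $p'$, and $0\cdot\infty:=0$.

\section{Preliminaries}\label{s2}

We begin with the function spaces of \cite{SHYY}.

\begin{definition}\label{def-X}
Let $X$ be a Banach space of measurable functions, and put $\|f\|_X:=\infty$ for $f\notin X$.
Then $X$ is a \emph{ball Banach function space} if
\begin{enumerate}
\item[(i)] $|g|\le|f|$ almost everywhere implies $\|g\|_X\le\|f\|_X$;
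\item[(ii)] $0\le f_k\uparrow f$ almost everywhere implies $\|f_k\|_X\uparrow\|f\|_X$;
\item[(iii)] for every ball $B$, $\one_B\in X$ and $\int_B|f|\le C_B\|f\|_X$ for all $f\in X$.
\end{enumerate}
Its \emph{associate space} $X'$ has the norm $\|g\|_{X'}:=\sup\{\int|fg|:\ \|f\|_X\le1\}$.
\end{definition}

We refer to (ii) as the Fatou property. The space $X'$ is again a ball Banach function
space, and $X''=X$ with equal norms by the Lorentz--Luxemburg theorem. Let
$\cM f(x):=\sup|f|_Q$, the supremum being over all closed cubes containing $x$, and let
$\cM^{(\theta)}f:=[\cM(|f|^\theta)]^{1/\theta}$.

\begin{assumption}\label{A1}
The space $X$ is a ball Banach function space, and $\cM$ is bounded on $X$ and on $X'$.
\end{assumption}

The second assumption concerns a pair $(X,Y)$ and a number $\sigma\in(0,\infty)$. It is not
needed for Theorem \ref{thm-1}.

\begin{assumption}\label{A2}
There exist $\theta\in(\frac n{n+\sigma},1)$ and $C\in(0,\infty)$ such that, for any $f\in X$
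and $g\in Y'$, one can find nonnegative $\tilde f\in X$ and $\tilde g\in Y'$ with
\[
\cM^{(\theta)}(fg)\le\tilde f\tilde g\ \text{ almost everywhere},\qquad
\|\tilde f\|_X\|\tilde g\|_{Y'}\le C\|f\|_X\|g\|_{Y'}.
\]
\end{assumption}

\begin{remark}\label{rem-A}
\begin{enumerate}
\item[(i)] Assumption \ref{A1} is unchanged when $X$ is replaced by $X'$, and Assumption
\ref{A2} is unchanged when $(X,Y)$ is replaced by $(Y',X')$. Equivalent forms of Assumption
\ref{A1} are given in \cite{Ni}. If $X$ is $r$-concave for some $r\in(1,\infty)$, the bound
on $X'$ follows from the one on $X$ by a recent theorem of Lerner \cite{Le26}.
\item[(ii)] If $X=Y$, then Assumption \ref{A2} holds for every $\sigma$. Indeed, $fg\in L^1$
and $\cM^{(\theta)}$ is bounded on $L^1$ for $\theta<1$. By the theorem of Lozanovskii
\cite{Loz}, every nonnegative $F\in L^1$ is a product $\tilde f\tilde g$ with
$\|\tilde f\|_X\|\tilde g\|_{X'}\le2\|F\|_{L^1}$.
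\item[(iii)] If $X=L^p$ and $Y=L^q$ with $p,q\in(1,\infty)$, then Assumption \ref{A2} holds
whenever $\frac1p-\frac1q<\frac\sigma n$. To see this, put $\frac1\rho:=\frac1p+\frac1{q'}$,
choose $\theta\in(\frac n{n+\sigma},\min\{1,\rho\})$, and let $\tilde f$ and $\tilde g$ be the
powers $\rho/p$ and $\rho/q'$ of $\cM^{(\theta)}(fg)$.
\end{enumerate}
\end{remark}

A family $\cE\subset\cQ$ is called \emph{sparse} if there are pairwise disjoint measurable
sets $E_Q\subset Q$, $Q\in\cE$, with $|E_Q|\ge|Q|/2$. The following consequences of
Assumption \ref{A1} are well known (see, for instance, \cite{CMP}).

\begin{lemma}\label{basic}
Let $X$ satisfy Assumption \ref{A1}.
\begin{enumerate}
\item[\rm(i)] Every $f\in X$ has a majorant $\cR f\ge|f|$ with $\|\cR f\|_X\le2\|f\|_X$ and
$\cM\cR f\ls\cR f$. There exists $\delta>0$ such that
$\|f\|_{L^{1+\delta}(B)}\le C_B\|f\|_X$ for every ball $B$ and every $f\in X$.
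\item[\rm(ii)] $\|(\sum_j(\cM f_j)^2)^{1/2}\|_X\ls\|(\sum_j|f_j|^2)^{1/2}\|_X$.
\item[\rm(iii)] If $\cE$ is sparse, then $\|\sum_{Q\in\cE}(\inf_Q\cM f)\one_Q\|_X\ls\|f\|_X$.
\item[\rm(iv)] If $Q\in\cQ_0$ has center $x_Q$, then
$(1+|x_Q|)^{-n}\ls\|\one_Q\|_X\ls(1+|x_Q|)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\cR f:=\sum_{k\ge0}(2\|\cM\|_{X\to X})^{-k}\cM^k|f|$ and use the reverse
H\"older inequality for $A_1$ weights.

For (ii), let $F$ and $G$ be the square functions on the left and on the right. We may assume
$0\ne G\in X$. Let $0\ne g\in X'$. The weight $\omega:=\cR g/\cR G$ is in $A_2$ with a uniform
constant, so Muckenhoupt's theorem gives $\int F^2\omega\ls\int G^2\omega\le\int\cR G\,\cR g$.
Hence
\[
\int F|g|\le\left(\int F^2\omega\right)^{1/2}\left(\int\cR G\,\cR g\right)^{1/2}
\ls\|G\|_X\|g\|_{X'}.
\]

For (iii), note that $\sum_{Q\in\cE}(\inf_Q\cM f)\int_Q|g|\le2\int\cM f\,\cM g$. For (iv), note
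that the maximal function of either of $\one_Q$ and $\one_{[0,1)^n}$ is at least
$c(1+|x_Q|)^{-n}$ times the other.
\end{proof}

For $a\in\mathbb R$, let $J_a:=(1-\Delta)^{-a/2}$. This operator acts on the Schwartz space
$\mathcal S$ and on $\mathcal S'$. For $a>0$ it is the Bessel fractional integral
\begin{equation}\label{sub}
J_af=\frac1{\Gamma(a/2)}\int_0^\infty e^{-\tau}\tau^{\frac a2-1}\,\cW_\tau*f\,d\tau,
\qquad \cW_\tau(x):=\frac{e^{-|x|^2/(4\tau)}}{(4\pi\tau)^{n/2}}.
\end{equation}
Its kernel is positive, radially decreasing, and integrable. For $f\ge0$, formula \eqref{sub}
defines $J_af$ at every point, $J_af$ is lower semicontinuous, and $J_af\ls\cM f$.

From now on we fix $s,t\in(0,\infty)$ and an integer $L>s+t+2n+1$.

\begin{definition}
Let $X$ and $Y$ satisfy Assumption \ref{A1}. For $u\in\mathcal S$, put
$\|u\|_{H^{s,X}}:=\|J_{-s}u\|_X$.
\begin{enumerate}
\item[(i)] A distribution $V$ is a \emph{multiplier from $H^{s,X}$ to $H^{-t,Y}$} if
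\[
|\langle V,uv\rangle|\le C\|u\|_{H^{s,X}}\|v\|_{H^{t,Y'}}
\quad\text{for all }u,v\in C_c^\infty.
\]
The least $C\in[0,\infty]$ is denoted by $\|V\|_{M^{s,t}_{X,Y}}$.
\item[(ii)] The \emph{trace space} $\cT^s_{X,Y}$ consists of the measurable functions $h$ with
\[
\|h\|_{\cT^s_{X,Y}}:=\sup\left\{\|h\,J_sf\|_Y:\ f\ge0,\ \|f\|_X\le1\right\}<\infty.
\]
For a distribution $V$, we set $\|J_tV\|_{\cT^s_{X,Y}}:=\infty$ unless $V\in\mathcal S'$ and
$J_tV$ is a locally integrable function.
\end{enumerate}
\end{definition}

For Lebesgue spaces, (i) is the usual notion, by density and duality. The next definition is
modeled on the ball Campanato-type spaces of \cite{ZHYY,CJY}.

\begin{definition}\label{def-L}
A \emph{bump} on $Q\in\cQ$ is a function $\phi\in C_c^\infty$ with $\supp\phi\subset3Q$ and
$\|\partial^\gamma\phi\|_{L^\infty}\le\ell(Q)^{-|\gamma|}$ for $|\gamma|\le L$. For a
distribution $V$, put
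\[
\Omega(V,Q):=|Q|^{-1}\sup\{|\langle V,\phi\rangle|:\ \phi\text{ is a bump on }Q\}.
\]
A \emph{finite family} is a nonzero, finitely supported sequence
$\lambda=\{\lambda_Q\}_{Q\in\cQ}$ in $[0,\infty)$. Its \emph{capacity} is
\[
\|\lambda\|_{X,s}:=\inf\{\|f\|_X:\ f\ge0,\ J_sf\ge\lambda_Q\text{ on }Q\text{ for every }Q\}.
\]
The \emph{ball Campanato-type space} $\cL^{s,t}_{X,Y}$ consists of all $V$ for which
\[
\|V\|_{\cL^{s,t}_{X,Y}}:=\sup_\lambda\,\|\lambda\|_{X,s}^{-1}
\Bigg\|\bigg\{\sum_Q\left[\lambda_Q\ell(Q)^t\Omega(V,Q)\right]^2\one_Q\bigg\}^{1/2}\Bigg\|_Y
\]
is finite, the supremum being over all finite families.
\end{definition}

\begin{remark}
By the Fatou property, $\|V\|_{\cL^{s,t}_{X,Y}}$ is the least $A$ such that, for every
nonnegative $f\in X$,
\begin{equation}\label{L-f}
\Bigg\|\bigg\{\sum_Q\Big[\ell(Q)^t\Omega(V,Q)\inf_QJ_sf\Big]^2\one_Q\bigg\}^{1/2}\Bigg\|_Y
\le A\|f\|_X.
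\end{equation}
\end{remark}

\section{Multipliers from $H^{s,X}$ to $H^{-t,Y}$}\label{s3}

Throughout this section, $X$ and $Y$ satisfy Assumption \ref{A1}. Subsection \ref{s31}
characterizes the multipliers by the spaces of Definition \ref{def-L}. Subsection \ref{s32}
describes these spaces through fractional integrals. Every lemma stated for $(X,s)$ applies
equally to $(Y',t)$.

\subsection{A Criterion of Ball Campanato Type}\label{s31}

Our first main result assumes no relation between $X$ and $Y$.

\begin{theorem}\label{thm-1}
Let $s,t\in(0,\infty)$ and let $X$ and $Y$ satisfy Assumption \ref{A1}. Then, for every
distribution $V$,
\[
\|V\|_{M^{s,t}_{X,Y}}\sim\|V\|_{\cL^{s,t}_{X,Y}}+\|V\|_{\cL^{t,s}_{Y',X'}}.
\]
\end{theorem}

The proof needs several lemmas. The first one contains the cost of dilating a cube, and the
splitting of the fractional integral into a tail and a local part.

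\begin{lemma}\label{pot}
Let $f\ge0$ and $Q\in\cQ$.
\begin{enumerate}
\item[\rm(i)] $\ell(Q)^sf_Q\ls\inf_QJ_sf$.
\item[\rm(ii)] For every cube $R$, $(J_sf)_R\le\inf_RJ_s\cM f$. Consequently, for $a\ge1$,
\[
\inf_QJ_sf\le a^n\inf_{aQ}J_s\cM f.
\]
\item[\rm(iii)] On $Q$ one has
\[
J_sf\ls\inf_QJ_s\cM f+\sum_{P\subset Q}\ell(P)^s\Big(\inf_P\cM f\Big)\one_P.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
To get (i), restrict \eqref{sub} to $\tau\in(\ell(Q)^2/4,\ell(Q)^2)$. For (ii), let $G$ be the
kernel of $J_s$ and $x\in R$. Then
\[
(J_sf)_R=\int G(y)f_{R-y}\,dy\le\int G(y)\cM f(x-y)\,dy.
\]
The second claim follows because $\inf_QJ_sf\le a^n(J_sf)_{aQ}$.

For (iii), let $x,y\in P\in\cQ$ and $\tau\ge\ell(P)^2/4$. Since
$|y-z|^2\le2|x-z|^2+8n\tau$, we have $\cW_\tau(x-z)\ls\cW_{2\tau}(y-z)$ for all $z$. As
$\cW_{2\tau}=\cW_\tau*\cW_\tau$, it follows that
\[
\cW_\tau*f(x)\ls\min\{\cW_\tau*\cM f(y),\ \cM f(y)\}.
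\]
In \eqref{sub}, use the first bound with $P=Q$ for $\tau>\ell(Q)^2$. Use the second bound for
$\tau\in(\ell(P)^2/4,\ell(P)^2]$, where $x\in P\subset Q$.
\end{proof}

\begin{definition}
A sequence $\{m_j\}_{j\in\zz_+}\subset\mathcal S$ is a \emph{molecular family} if
$\int m_j=0$ for $j\ge1$ and, uniformly in $j$ and $x$,
\[
|m_j(x)|+2^{-j}|\nabla m_j(x)|\ls2^{jn}(1+2^j|x|)^{-2n-1}.
\]
\end{definition}

We say that $h$ has \emph{moderate growth} if $\int_Q|h|$, $Q\in\cQ_0$, grows at most
polynomially in $|x_Q|$. By H\"older's inequality and Lemmas \ref{basic}(iv) and
\ref{pot}(i), this is so for all functions in $X$ and in $\cT^s_{X,Y}$. For vectors,
$|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{sparse}
Let $\{m_j\}$ be a molecular family and $N\in\mathbb N$. Let $T$ be either of the operators
\[
h\mapsto\{m_j*h\}_{j=0}^N,\qquad\{h_j\}_{j=0}^N\mapsto\sum_{j=0}^Nm_j*h_j.
\]
If $|h|$ has moderate growth, then there is a sparse family $\cE$ such that
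\begin{equation}\label{sp}
|Th|\ls\sum_{Q\in\cE}\bigg[\sum_{k\in\mathbb N}2^{-k(n+1)}|h|_{2^kQ}\bigg]\one_Q
\end{equation}
almost everywhere. In particular, $\|\,|Th|\,\|_X\ls\|\,|h|\,\|_X$. The constants do not
depend on $N$.
\end{lemma}

\begin{proof}
The kernel $K:=(m_0,\ldots,m_N)$ satisfies
\[
|K(x)|\ls\min\{|x|^{-n},|x|^{-2n-1}\},\qquad|\nabla K(x)|\ls|x|^{-n-1}.
\]
Moreover, $|\widehat{m_j}(\xi)|\ls\min\{2^{-j}|\xi|,2^j/|\xi|\}$ for $j\ge1$, so
$|\widehat K|\ls1$. Thus $T$ is a Calder\'on--Zygmund operator on Hilbert space valued
functions, with constants independent of $N$.

We use the local sparse domination theorem for such operators (see
\cite[proof of Theorem 3.1]{Le16}, and \cite{Lo} for the vector-valued setting). It states
that, for each $Q_0\in\cQ_0$, there is a sparse family of dyadic subcubes of $Q_0$, containing
$Q_0$, such that $|T(h\one_{3Q_0})|\ls\sum_Q|h|_{3Q}\one_Q$ almost everywhere on $Q_0$, the sum
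being over that family. By the decay of $K$, the tail $|T(h\one_{\rn\setminus3Q_0})|$ is
bounded on $Q_0$ by a multiple of the bracket in \eqref{sp} with $Q=Q_0$. Taking the union of
these families gives \eqref{sp}. The bracket is at most $\inf_Q\cM|h|$, so the last claim
follows from Lemma \ref{basic}(iii).
\end{proof}

Next we record a local reproducing formula, of the kind used by Rychkov \cite{Ry}, and the
fact that fractional integrals turn its kernels into molecules.

\begin{lemma}\label{repr}
There exist real even functions $\varphi_j,\psi_j,\Psi_j\in C_c^\infty(B(0,2^{-j-1}))$,
$j\in\zz_+$, whose derivatives of each order $\gamma$ are $O(2^{j(n+|\gamma|)})$, such that
\begin{enumerate}
\item[\rm(i)] $\sum_{j=0}^N\psi_j*\varphi_j=\Psi_N=2^{Nn}\Psi_0(2^N\cdot)$ and $\int\Psi_0=1$;
\item[\rm(ii)] for $j\ge1$, all moments of $\varphi_j$ and $\psi_j$ of order less than $L$ vanish;
\item[\rm(iii)] if $|a|\le\max\{s,t\}$, $\gamma\in\zz_+^n$, and $\{\kappa_j\}$ is one of
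$\{\varphi_j\}$, $\{\psi_j\}$, and $\{\psi_j*\varphi_j\}$, then
$\{2^{j(a-|\gamma|)}\partial^\gamma J_a\kappa_j\}$ is a molecular family.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a real even $\Phi\in C_c^\infty(B(0,1/8))$ with $\widehat\Phi(\xi)=1+O(|\xi|^L)$. Put
$\Phi_j:=2^{jn}\Phi(2^j\cdot)$ for $j\ge0$, $\Phi_{-1}:=0$, and
\begin{gather*}
\varphi_j:=\Phi_j-\Phi_{j-1},\qquad\Psi_j:=3\Phi_j*\Phi_j-2\Phi_j*\Phi_j*\Phi_j,\\
\psi_j:=3(\Phi_j+\Phi_{j-1})-2(\Phi_j*\Phi_j+\Phi_j*\Phi_{j-1}+\Phi_{j-1}*\Phi_{j-1}).
\end{gather*}
Then $\psi_j*\varphi_j=\Psi_j-\Psi_{j-1}$, where $\Psi_{-1}:=0$, and (i) follows. For $j\ge1$ we
have $\kappa_j=2^{jn}\kappa(2^j\cdot)$ with a fixed $\kappa\in C_c^\infty$ satisfying
$\widehat\kappa(\xi)=O(|\xi|^L)$. This gives (ii).

For $j\ge1$, the function in (iii) equals $2^{jn}K_j(2^j\cdot)$, where
\[
\widehat{K_j}(\xi)=(i\xi)^\gamma(4^{-j}+|\xi|^2)^{-a/2}\,\widehat\kappa(\xi).
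\]
Since $L>|a|+2n+1$, the derivatives of $\widehat{K_j}$ of order at most $2n+1$ are bounded near
the origin and decay rapidly, uniformly in $j$. Also $\widehat{K_j}(0)=0$. The term $j=0$ is a
single Schwartz function, so (iii) follows.
\end{proof}

\begin{lemma}\label{synth}
\begin{enumerate}
\item[\rm(i)] For $u\in\mathcal S$,
$\|u\|_{H^{s,X}}\sim\|(\sum_{j\in\zz_+}4^{js}|\varphi_j*u|^2)^{1/2}\|_X$.
\item[\rm(ii)] Let $b_0,\ldots,b_N\in C_c^\infty$ and let $a_0,\ldots,a_N$ be measurable
functions with $|\partial^\gamma b_j|\le2^{j|\gamma|}a_j$ for $|\gamma|\le L$. Then
\[
\bigg\|\sum_jb_j\bigg\|_{H^{s,X}}\ls\bigg\|\Big(\sum_j4^{js}a_j^2\Big)^{1/2}\bigg\|_X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemmas \ref{sparse} and \ref{repr}, the Fatou property, and the identities
\[
2^{js}\varphi_j*u=(2^{js}J_s\varphi_j)*J_{-s}u,\qquad
J_{-s}u=\sum_j(2^{-js}J_{-s}\psi_j)*(2^{js}\varphi_j*u).
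\]
For (ii), we always have $|\varphi_k*b_j|\ls\cM a_j$. If $k>j$, then Lemma \ref{repr}(ii) and
Taylor's formula with integral remainder give $|\varphi_k*b_j|\ls2^{(j-k)L}\cM a_j$. Hence
\[
2^{ks}\bigg|\varphi_k*\sum_jb_j\bigg|\ls\sum_j2^{-|k-j|\min\{s,L-s\}}\,2^{js}\cM a_j.
\]
Now apply (i), Young's inequality for sequences, and Lemma \ref{basic}(ii).
\end{proof}

Let $\lambda$ be a finite family. We call $\{v_Q\}_{\lambda_Q>0}\subset C_c^\infty$ a
\emph{normalized system of atoms} if $\supp v_Q\subset3Q$ and
$\|\sum_Q\varepsilon_Qv_Q\|_{H^{t,Y'}}\le1$ for all complex numbers $\varepsilon_Q$ with
$|\varepsilon_Q|\le1$. The Campanato-type norm can be estimated by testing on such systems.

\begin{lemma}\label{dual}
For every distribution $V$ and every finite family $\lambda$,
\[
\Bigg\|\bigg\{\sum_Q\left[\lambda_Q\ell(Q)^t\Omega(V,Q)\right]^2\one_Q\bigg\}^{1/2}\Bigg\|_Y
\ls\sup\sum_Q\lambda_Q\langle V,v_Q\rangle,
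\]
where the supremum is over all normalized systems of atoms with $\langle V,v_Q\rangle\ge0$ for
each $Q$.
\end{lemma}

\begin{proof}
For each $Q$ with $\lambda_Q>0$, choose a bump $\phi_Q$ on $Q$ with
$\langle V,\phi_Q\rangle\ge0$. Put
\[
\omega_Q:=\lambda_Q\ell(Q)^t|Q|^{-1}\langle V,\phi_Q\rangle,\qquad
S:=\Big(\sum_Q\omega_Q^2\one_Q\Big)^{1/2}.
\]
By the Fatou property and $Y''=Y$, it suffices to bound $\int Sg$ for $g\ge0$ with
$\|g\|_{Y'}\le1$. Let $g_Q:=g\omega_Q\one_Q/S$, with $g_Q:=0$ where $S=0$, and let
$c_Q:=\ell(Q)^t|Q|^{-1}\int_Qg_Q$. Then $\sum_Qg_Q^2\le g^2$ and
\[
\int Sg=\sum_Q\omega_Q\int_Qg_Q=\sum_Q\lambda_Q\langle V,c_Q\phi_Q\rangle.
\]
Apply Lemma \ref{synth}(ii), for $(Y',t)$, to
$b_j:=\sum_{Q\in\cQ_j}\varepsilon_Qc_Q\phi_Q$ and $a_j:=\sum_{Q\in\cQ_j}c_Q\one_{3Q}$. The cubes
$3Q$, $Q\in\cQ_j$, have bounded overlap, so $4^{jt}a_j^2\ls\sum_{Q\in\cQ_j}(\cM g_Q)^2$. By Lemma
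\ref{basic}(ii), $\|\sum_Q\varepsilon_Qc_Q\phi_Q\|_{H^{t,Y'}}\ls1$. Thus a fixed multiple of
$\{c_Q\phi_Q\}$ is a normalized system of atoms.
\end{proof}

The next proposition is the key to necessity. It provides cutoff functions for all the level
sets of a family at once, at the price of a single capacity.

\begin{proposition}\label{plateau}
For every finite family $\lambda$ there exist $u_k\in C_c^\infty$, $k\in\zz$, such that
\begin{enumerate}
\item[\rm(i)] $u_k=2^k$ on $3Q$ whenever $\lambda_Q\ge2^k$;
\item[\rm(ii)] $\|\sum_k\varepsilon_ku_k\|_{H^{s,X}}\ls\|\lambda\|_{X,s}$ for every finitely
supported sequence $\{\varepsilon_k\}$ in $[-1,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only cubes with $\lambda_Q>0$ are considered below. We first construct a smooth positive
majorant. Since $J_sf\ls\cM f$, we have $\|\lambda\|_{X,s}>0$. Choose $f\ge0$ with
$\|f\|_X\le2\|\lambda\|_{X,s}$ and $J_sf\ge\lambda_Q$ on each $Q$. By Lemma \ref{pot}(ii), the
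function $f_1:=2\cdot3^n\cM f$ satisfies $J_sf_1\ge2\lambda_Q$ on the compact set $3Q$. The
functions $J_s(\min\{f_1,i\}\one_{B(0,i)})$ are continuous and increase to $J_sf_1$ as
$i\to\infty$. By compactness, there is a bounded, compactly supported $f_2$ with
$0\le f_2\le f_1$ such that $w:=J_sf_2>\lambda_Q$ on each $3Q$.

The function $w$ is continuous and vanishes at infinity, so $\Psi_N*w\to w$ uniformly. Fix $N$
with $\Psi_N*w>\lambda_Q$ on each $3Q$. Let $\eta_j(x):=c\,2^{jn}(1+|2^jx|^2)^{-n}$, where $c$ is
so large that $|\psi_j|\le\eta_j$ for all $j$. Define
\[
a_j:=\eta_j*|\varphi_j*w|,\qquad U_j:=a_0+\cdots+a_j,\qquad U_{-1}:=0.
\]
These functions are smooth and nonnegative and vanish at infinity. By Lemma \ref{repr}(i),
$U_N\ge\Psi_N*w>\lambda_Q$ on $3Q$. Since $|\partial^\gamma\eta_j|\ls2^{j|\gamma|}\eta_j$, we have
\begin{equation}\label{aj}
|\partial^\gamma a_j|\ls2^{j|\gamma|}a_j\qquad(|\gamma|\le L).
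\end{equation}
Moreover, $2^{js}a_j\ls\cM((2^{js}J_s\varphi_j)*f_2)$. Hence Lemmas \ref{basic}(ii),
\ref{sparse}, and \ref{repr}(iii) give
\begin{equation}\label{aj2}
\bigg\|\Big(\sum_{j=0}^N4^{js}a_j^2\Big)^{1/2}\bigg\|_X\ls\|f_2\|_X\ls\|\lambda\|_{X,s}.
\end{equation}

Now we truncate. Fix $\chi\in C^\infty(\mathbb R)$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$
on $[1,\infty)$, and put $u_k:=2^k\chi(2^{-k}U_N)$. Then $u_k\in C_c^\infty$ and (i) holds.

To prove (ii), write $\sum_k\varepsilon_ku_k=F(U_N)$, where
$F(\tau):=\sum_k\varepsilon_k2^k\chi(2^{-k}\tau)$. The function $F$ vanishes near $0$. The
derivatives of its $k$th summand vanish outside $(2^{k-1},2^k)$, and these intervals are
disjoint. Therefore, uniformly in $\{\varepsilon_k\}$,
\begin{equation}\label{F}
|F^{(i+1)}(\tau)|\ls\tau^{-i}\qquad(\tau>0,\ 0\le i\le L).
\end{equation}
We have $F(U_N)=\sum_{j=0}^Nb_j$, where
\[
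b_j:=F(U_j)-F(U_{j-1})=a_j\int_0^1F'(U_{j-1}+ra_j)\,dr\in C_c^\infty.
\]
Let $Z:=U_{j-1}+ra_j$. All its terms are nonnegative, so \eqref{aj} yields
$|\partial^\gamma Z|\ls2^{j|\gamma|}Z$. The derivative $\partial^\gamma[F'(Z)]$ is a finite sum of
terms $F^{(i+1)}(Z)\,\partial^{\gamma_1}Z\cdots\partial^{\gamma_i}Z$ with
$\gamma_1+\cdots+\gamma_i=\gamma$. By \eqref{F}, each of them is $O(2^{j|\gamma|})$. The Leibniz
rule now gives $|\partial^\gamma b_j|\ls2^{j|\gamma|}a_j$ for $|\gamma|\le L$, and (ii) follows
from Lemma \ref{synth}(ii) and \eqref{aj2}.
\end{proof}

We can now prove Theorem \ref{thm-1}.

\begin{proof}[Proof of Theorem \ref{thm-1}]
We start with sufficiency. Let $u,v\in C_c^\infty$. As $N\to\infty$, the products
$(\Psi_N*u)(\Psi_N*v)$ converge to $uv$ in $C_c^\infty$. Telescoping gives
\begin{align}\label{para}
\langle V,uv\rangle=\sum_{j\in\zz_+}\Big[&\big\langle V,(\Psi_j*u)(\psi_j*\varphi_j*v)\big\rangle\\
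&+\big\langle V,(\psi_j*\varphi_j*u)(\Psi_{j-1}*v)\big\rangle\Big].\nonumber
\end{align}
Let $\{\zeta_Q\}_{Q\in\cQ_j}$ be a smooth partition of unity with $\supp\zeta_Q\subset2Q$ and
$|\partial^\gamma\zeta_Q|\ls2^{j|\gamma|}$. The function
$\zeta_Q(\Psi_j*u)(\psi_j*\varphi_j*v)$ equals $C|u|_{4Q}|\varphi_j*v|_{4Q}$ times a bump on $Q$.
Put $f:=\cM(J_{-s}u)$. Since $|u|\le J_s|J_{-s}u|$, Lemma \ref{pot}(ii) gives
$|u|_{4Q}\le\inf_QJ_sf$. Hence
\begin{align*}
&\sum_j\left|\big\langle V,(\Psi_j*u)(\psi_j*\varphi_j*v)\big\rangle\right|\\
&\quad\ls\int\sum_j\bigg[\sum_{Q\in\cQ_j}\ell(Q)^t\Omega(V,Q)\Big(\inf_QJ_sf\Big)\one_Q\bigg]
2^{jt}\cM(\varphi_j*v)\\
&\quad\ls\|V\|_{\cL^{s,t}_{X,Y}}\|u\|_{H^{s,X}}\|v\|_{H^{t,Y'}}.
\end{align*}
In the last step we used the Cauchy--Schwarz and H\"older inequalities, \eqref{L-f}, and Lemmas
\ref{basic}(ii) and \ref{synth}(i). The other terms in \eqref{para} are estimated in the same
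way, with $(u,s,X)$ and $(v,t,Y')$ interchanged. They contribute the norm in $\cL^{t,s}_{Y',X'}$.

We turn to necessity. Let $\lambda$ be a finite family and let $\{v_Q\}$ be a normalized system
of atoms with $\langle V,v_Q\rangle\ge0$. Take $\{u_k\}$ from Proposition \ref{plateau} and put
\[
v_k:=\sum_{Q:\ 2^k\le\lambda_Q<2^{k+1}}v_Q.
\]
Below, $k$ runs over the finitely many indices for which this sum is not empty. By Proposition
\ref{plateau}(i), $2^kv_k=u_kv_k$. Let $\mathbb E$ denote the average over all choices of signs
$\varepsilon_k=\pm1$. Then
\begin{align*}
\sum_Q\lambda_Q\langle V,v_Q\rangle&\le2\sum_k\langle V,u_kv_k\rangle
=2\,\mathbb E\bigg\langle V,\Big(\sum_k\varepsilon_ku_k\Big)\Big(\sum_k\varepsilon_kv_k\Big)\bigg\rangle\\
&\ls\|V\|_{M^{s,t}_{X,Y}}\|\lambda\|_{X,s},
\end{align*}
by Proposition \ref{plateau}(ii) and the normalization of $\{v_Q\}$. Lemma \ref{dual} now yields
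$\|V\|_{\cL^{s,t}_{X,Y}}\ls\|V\|_{M^{s,t}_{X,Y}}$. The bound in $\cL^{t,s}_{Y',X'}$ follows as
well, because $\|V\|_{M^{s,t}_{X,Y}}=\|V\|_{M^{t,s}_{Y',X'}}$.
\end{proof}

\subsection{Multipliers and Their Fractional Integrals}\label{s32}

Our second main result replaces the family of cubes by one function.

\begin{theorem}\label{thm-2}
Let $s,t\in(0,\infty)$, let $X$ and $Y$ satisfy Assumption \ref{A1}, and let $V$ be a
distribution.
\begin{enumerate}
\item[\rm(i)] If Assumption \ref{A2} holds with $\sigma=s$, then
$\|V\|_{\cL^{s,t}_{X,Y}}\sim\|J_tV\|_{\cT^s_{X,Y}}$.
\item[\rm(ii)] If Assumption \ref{A2} holds with $\sigma=\min\{s,t\}$, and in particular if
$X=Y$, then
\[
\|V\|_{M^{s,t}_{X,Y}}\sim\|J_tV\|_{\cT^s_{X,Y}}+\|J_sV\|_{\cT^t_{Y',X'}}.
\]
\end{enumerate}
\end{theorem}

In the rest of this subsection we suppose that Assumption \ref{A2} holds with $\sigma=s$, and we
abbreviate $\cT:=\cT^s_{X,Y}$. We first show that the infimum in an inequality such as
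\eqref{L-f} can be removed.

\begin{proposition}\label{free}
Let $r\in\{1,2\}$, $\{\mu_Q\}_{Q\in\cQ}\subset[0,\infty]$, and $A\in[0,\infty)$. Suppose that, for
every nonnegative $f\in X$,
\begin{equation}\label{hyp}
\Bigg\|\bigg\{\sum_Q\Big[\mu_Q\inf_QJ_sf\Big]^r\one_Q\bigg\}^{1/r}\Bigg\|_Y\le A\|f\|_X.
\end{equation}
Then $\|(\sum_Q\mu_Q^r\one_Q)^{1/r}\|_{\cT}\ls A$.
\end{proposition}

\begin{proof}
Let $f,g\ge0$ with $\|f\|_X\le1$ and $\|g\|_{Y'}\le1$, and put $F:=\cM f\,\cM g$. Split $J_sf$ on
each cube by Lemma \ref{pot}(iii). The tails are controlled by \eqref{hyp}, applied to $\cM f$.
For the local parts we bound the $\ell^r$ norm by the $\ell^1$ norm and use
$\int_Pg\le|P|\inf_P\cM g$. This gives
\[
\int\Big(\sum_Q\mu_Q^r\one_Q\Big)^{1/r}(J_sf)\,g\ls A+\mathrm I,\qquad
\mathrm I:=\sum_Q\mu_Q\sum_{P\subset Q}\ell(P)^s|P|\inf_PF.
\]
It remains to prove that $\mathrm I\ls A$.

Let $\theta$ be as in Assumption \ref{A2}. Since $\theta<1$, for each $k\in\zz_+$,
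\[
\sum_{\substack{P\subset Q\\ \ell(P)=2^{-k}\ell(Q)}}\inf_PF
\le\Bigg(\sum_{\substack{P\subset Q\\ \ell(P)=2^{-k}\ell(Q)}}\inf_PF^\theta\Bigg)^{1/\theta}
\le2^{kn/\theta}\left[(F^\theta)_Q\right]^{1/\theta}.
\]
The series $\sum_k2^{-k(n+s-n/\theta)}$ converges, and hence
\begin{equation}\label{I1}
\mathrm I\ls\sum_Q\mu_Q\ell(Q)^s|Q|\left[(F^\theta)_Q\right]^{1/\theta}.
\end{equation}
Choose $\tilde f,\tilde g\ge0$ with $\cM^{(\theta)}F\le\tilde f\tilde g$ and
$\|\tilde f\|_X\|\tilde g\|_{Y'}\ls1$. For every cube $R$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{I2}
\left[(F^\theta)_R\right]^{1/\theta}\le\Big[\big((\tilde f\tilde g)^{1/2}\big)_R\Big]^2
\le\tilde f_R\,\tilde g_R<\infty.
\end{equation}

Let $\cE$ be the family of principal cubes of $F^\theta$. Thus $\cE$ is the smallest family that
contains $\cQ_0$ and, with each $R$, the maximal dyadic cubes $Q\subset R$ satisfying
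$(F^\theta)_Q>2(F^\theta)_R$. It is sparse, and every $Q\in\cQ$ lies in some $R\in\cE$ with
$(F^\theta)_Q\le2(F^\theta)_R$.

Put $H:=\sup_Q\mu_Q(\inf_QJ_s\tilde f)\one_Q$. By \eqref{hyp}, $\|H\|_Y\le A\|\tilde f\|_X$. If
$Q\subset R$, then Lemma \ref{pot}(i) shows that $\mu_Q\ell(R)^s\tilde f_R\ls H$ on $Q$. Together
with \eqref{I1} and \eqref{I2}, this yields
\begin{align*}
\mathrm I&\ls\sum_{R\in\cE}\tilde f_R\,\tilde g_R\sum_{Q\subset R}\mu_Q\ell(Q)^s|Q|
\ls\sum_{R\in\cE}\tilde g_R\sum_{Q\subset R}\left[\frac{\ell(Q)}{\ell(R)}\right]^s\int_QH\\
&\ls\sum_{R\in\cE}H_R\int_R\tilde g\ls\|H\|_Y\|\tilde g\|_{Y'}\ls A,
\end{align*}
where we used Lemma \ref{basic}(iii) for $Y$ in the last line.
\end{proof}

As a consequence, Littlewood--Paley theory is available in $\cT$. For $X=Y=L^p$, the boundedness
of singular integrals on trace spaces goes back to Maz'ya and Verbitsky \cite{MV95}.

\begin{lemma}\label{LPT}
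Let $\{m_j\}$ be a molecular family.
\begin{enumerate}
\item[\rm(i)] For $h\in\cT$, $\|(\sum_j|m_j*h|^2)^{1/2}\|_\cT\ls\|h\|_\cT$.
\item[\rm(ii)] Suppose that $B:=\|(\sum_j|h_j|^2)^{1/2}\|_\cT<\infty$ and that $\sum_jm_j*h_j$
converges in $\mathcal S'$. Then its sum is a function $h$ with $\|h\|_\cT\ls B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be either operator of Lemma \ref{sparse}, let $|h|\in\cT$, and let $\cE$ be as in
\eqref{sp}. Let $\mu_Q$ be the bracket in \eqref{sp} if $Q\in\cE$, and $\mu_Q:=0$ otherwise. For
$0\le f\in X$, put $w:=J_s\cM f$. By Lemma \ref{pot}(ii), passing from $Q$ to $2^kQ$ costs a factor
$2^{kn}$, so
\[
\mu_Q\inf_QJ_sf\le\sum_{k\in\mathbb N}2^{-k}(w|h|)_{2^kQ}\le\inf_Q\cM(w|h|).
\]
By Lemma \ref{basic}(iii), \eqref{hyp} holds with $r=1$ and $A\ls\|\,|h|\,\|_\cT$. Proposition
\ref{free} gives $\|\,|Th|\,\|_\cT\ls\|\,|h|\,\|_\cT$ uniformly in $N$. Letting $N\to\infty$ proves (i).

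In (ii), we now know that the partial sums have norms $O(B)$ in $\cT$. By Lemmas \ref{pot}(i) and
\ref{basic}(i), they are bounded in $L^{1+\delta}$ on every ball. So their limit $h$ is a function,
and they converge to it weakly in $L^{1+\delta}$ on every ball. Let $f,g\ge0$, and let $\zeta$ be
bounded and compactly supported with $|\zeta|\le gJ_sf$. Passing to the limit gives
$|\int h\zeta|\ls B\|f\|_X\|g\|_{Y'}$. Taking the supremum over $\zeta$, and then over $g$ and $f$,
proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Part (ii) follows from (i), Theorem \ref{thm-1}, and Remark \ref{rem-A}. We prove (i).

Suppose first that $A:=\|V\|_{\cL^{s,t}_{X,Y}}<\infty$. For $Q\in\cQ_0$, take $f=\one_Q$ in
\eqref{L-f}. By Lemmas \ref{pot}(i) and \ref{basic}(iv),
\[
\Omega(V,Q)\ls A\|\one_Q\|_X/\|\one_Q\|_Y\ls A(1+|x_Q|)^{2n}.
\]
Using the partition of unity $\{\zeta_Q\}_{Q\in\cQ_0}$, we see that $V$ is tempered.

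If $x\in Q\in\cQ_j$, then $\varphi_j(x-\cdot)$ is $C|Q|^{-1}$ times a bump on $Q$, so
$|\varphi_j*V(x)|\ls\Omega(V,Q)$. Proposition \ref{free}, with $r=2$ and
$\mu_Q=\ell(Q)^t\Omega(V,Q)$, therefore gives
\[
\bigg\|\Big(\sum_j4^{-jt}|\varphi_j*V|^2\Big)^{1/2}\bigg\|_\cT\ls A.
\]
In $\mathcal S'$ we have $J_tV=\sum_j(2^{jt}J_t\psi_j)*(2^{-jt}\varphi_j*V)$. Lemmas
\ref{repr}(iii) and \ref{LPT}(ii) now yield $\|J_tV\|_\cT\ls A$.

Conversely, suppose that $h:=J_tV\in\cT$. Put
\[
H_k:=2^{-kt}\left(|\varphi_k*V|+|\psi_k*\varphi_k*V|\right).
\]
Since $V=J_{-t}h$, Lemmas \ref{repr}(iii) and \ref{LPT}(i) give
$\|(\sum_kH_k^2)^{1/2}\|_\cT\ls\|h\|_\cT$. Let $\phi$ be a bump on $Q\in\cQ_j$. By Lemma
\ref{repr}(i),
\[
\langle V,\phi\rangle=\sum_{k\le j}\int(\psi_k*\varphi_k*V)\,\phi
+\sum_{k>j}\int(\varphi_k*V)(\psi_k*\phi).
\]
By Lemma \ref{repr}(ii), $|\psi_k*\phi|\ls2^{(j-k)L}\one_{4Q}$ for $k>j$. With
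$d:=\min\{t,L-t\}$, it follows that
\[
\ell(Q)^t\Omega(V,Q)\ls\sum_k2^{-d|k-j|}(H_k)_{4Q}.
\]
Let $0\le f\in X$ and $w:=J_s\cM f$. By Lemma \ref{pot}(ii), on $Q$ we have
\[
\ell(Q)^t\Omega(V,Q)\inf_QJ_sf\ls\sum_k2^{-d|k-j|}\cM(wH_k).
\]
By Young's inequality and Lemma \ref{basic}(ii), the left side of \eqref{L-f} is at most a
constant times $\|w(\sum_kH_k^2)^{1/2}\|_Y\ls\|h\|_\cT\|f\|_X$. This proves (i).
\end{proof}

\section{Applications}\label{s4}

We now specialize the two main theorems. Subsection \ref{s41} treats all pairs of Lebesgue
spaces, Subsection \ref{s42} treats form boundedness, and Subsection \ref{s43} treats further
scales of spaces.

\subsection{Lebesgue Spaces}\label{s41}

For $p\in(1,\infty)$, the space $L^p$ satisfies Assumption \ref{A1}, and $H^{s,p}:=H^{s,L^p}$ is
the classical Bessel potential space.

\begin{definition}
The \emph{Bessel capacity} of a set $E\subset\rn$ is
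\[
\capa_{s,p}(E):=\inf\left\{\|f\|_{L^p}^p:\ f\ge0,\ J_sf\ge1\text{ on }E\right\}.
\]
\end{definition}

We need two classical facts \cite[Theorems 7.1.1 and 7.2.1]{AH}. The first is the capacitary
strong type inequality
\begin{equation}\label{csi}
\sum_{k\in\zz}2^{kp}\capa_{s,p}(\{J_sf>2^k\})\ls\|f\|_{L^p}^p\qquad(f\ge0).
\end{equation}
The second is that, with $K$ ranging over the compact sets of positive capacity,
\begin{equation}\label{trace}
\|h\|_{\cT^s_{L^p,L^p}}\sim[h]_{s,p}:=\sup_K\frac{\|h\one_K\|_{L^p}}{[\capa_{s,p}(K)]^{1/p}}.
\end{equation}
The two parts of the next theorem together cover all the indices.

\begin{theorem}\label{thm-Leb}
Let $s,t\in(0,\infty)$ and $p,q\in(1,\infty)$, let $V$ be a distribution, and let $\|V\|_M$ be its
norm as a multiplier from $H^{s,p}$ to $H^{-t,q}$.
\begin{enumerate}
\item[\rm(i)] If $\frac1p-\frac1q<\frac{\min\{s,t\}}n$, and in particular if $q\le p$, then
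\[
\|V\|_M\sim\|J_tV\|_{\cT^s_{L^p,L^q}}+\|J_sV\|_{\cT^t_{L^{q'},L^{p'}}}.
\]
For $p=q$ this reads $\|V\|_M\sim[J_tV]_{s,p}+[J_sV]_{t,p'}$.
\item[\rm(ii)] If $p\le q$, then $\|V\|_M$ is comparable to the least $A$ such that, for all
$v\in C_c^\infty$,
\begin{align}
|\langle V,v\rangle|&\le A\,[\capa_{s,p}(\supp v)]^{1/p}\,\|v\|_{H^{t,q'}},\label{t1}\\
|\langle V,v\rangle|&\le A\,[\capa_{t,q'}(\supp v)]^{1/q'}\,\|v\|_{H^{s,p}}.\label{t2}
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{thm-2}, Remark \ref{rem-A}(iii), and \eqref{trace}.

For (ii), let $0\ne v\in C_c^\infty$ and let $f\ge0$ satisfy $J_sf\ge1$ on $\supp v$. Cover
$\supp v$ by finitely many cubes of $\cQ$ contained in the open set $\{J_sf>1/2\}$. Let
$\lambda_Q:=1$ for these cubes and $\lambda_Q:=0$ otherwise. Proposition \ref{plateau} gives
$u_0\in C_c^\infty$ with $u_0v=v$ and $\|u_0\|_{H^{s,p}}\ls\|f\|_{L^p}$. Thus \eqref{t1} holds with
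$A\ls\|V\|_M$, and so does \eqref{t2} by symmetry.

For the converse, by Theorem \ref{thm-1} and symmetry, it suffices to deduce
$\|V\|_{\cL^{s,t}_{L^p,L^q}}\ls A$ from \eqref{t1}. Put $\mu_Q:=\ell(Q)^t\Omega(V,Q)$. Lemma
\ref{dual}, \eqref{t1}, and monotone convergence give, for every open set $O$,
\begin{equation}\label{tent}
\bigg\|\Big(\sum_{3Q\subset O}\mu_Q^2\one_Q\Big)^{1/2}\bigg\|_{L^q}\ls A[\capa_{s,p}(O)]^{1/p}.
\end{equation}

Let $0\le f\in L^p$ be nonzero, $w:=J_s\cR f$, and $O_k:=\{w>2^k\}$. By Lemmas \ref{basic}(i) and
\ref{pot}(ii), $\inf_QJ_sf\le w_Q\ls\inf_{3Q}w$. Define $k(Q)\in\zz$ by
$2^{k(Q)}<\inf_{3Q}w\le2^{k(Q)+1}$, and let $E_Q:=\{x\in Q:\ w(x)\le2w_Q\}$. Then
$\one_Q\le2\cM\one_{E_Q}$ and $w\sim2^{k(Q)}$ on $E_Q$. In particular, each point lies in sets $E_Q$
for only boundedly many values of $k(Q)$. By Lemma \ref{basic}(ii), \eqref{tent}, $p\le q$, and
\eqref{csi}, the $q$th power of the left side of \eqref{L-f} is at most a constant times
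\begin{align*}
\bigg\|\Big(\sum_Q4^{k(Q)}\mu_Q^2\one_{E_Q}\Big)^{1/2}\bigg\|_{L^q}^q
&\ls\sum_k2^{kq}\bigg\|\Big(\sum_{3Q\subset O_k}\mu_Q^2\one_Q\Big)^{1/2}\bigg\|_{L^q}^q\\
&\ls A^q\sum_k\left[2^{kp}\capa_{s,p}(O_k)\right]^{q/p}\ls A^q\|f\|_{L^p}^q.
\end{align*}
This proves (ii).
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Part (i) reduces the problem to trace inequalities for the nonnegative measures
$|J_tV|^q\,dx$ and $|J_sV|^{p'}dx$. Criteria for these are known; see \cite[Chapter 7]{AH} for
$p\le q$ and \cite{COV,MS} for $q<p$.
\item[(ii)] Some restriction on the indices is needed in part (i). If
$\frac sn<\frac1p-\frac1q\le\frac{s+t}n$, then $V=1$ is a multiplier by the Sobolev embedding
theorem, but $J_tV=1\notin\cT^s_{L^p,L^q}$.
\end{enumerate}
\end{remark}

\subsection{Schr\"odinger Operators of Arbitrary Order}\label{s42}

We return to the problem stated in the introduction.

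\begin{theorem}\label{thm-Sch}
Let $s\in(0,\infty)$ and let $V$ be a complex distribution. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $V$ satisfies \eqref{form}.
\item[\rm(ii)] $V\in\mathcal S'$, $J_sV\in L^2_{\rm loc}$, and
$\int_K|J_sV|^2\le C\capa_{s,2}(K)$ for all compact sets $K$.
\item[\rm(iii)] $|\langle V,v\rangle|^2\le C\capa_{s,2}(\supp v)\|v\|_{H^{s,2}}^2$ for all
$v\in C_c^\infty$.
\end{enumerate}
The best constant in \eqref{form} is comparable to $[J_sV]_{s,2}$. If $s=m\in\mathbb N$, these
statements are also equivalent to
\begin{enumerate}
\item[\rm(iv)] $V=\sum_{|\gamma|\le m}\partial^\gamma h_\gamma$, where $[h_\gamma]_{m,2}<\infty$ for
every $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By polarization, the best constant in \eqref{form} is comparable to $\|V\|_{M^{s,s}_{L^2,L^2}}$.
Theorem \ref{thm-Leb} with $p=q=2$ and $t=s$ gives everything except (iv).

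Let $|\gamma|\le m$. Since $2^{j(|\gamma|-m)}\le1$, Lemma \ref{repr}(iii) shows that
$\{\partial^\gamma J_m\psi_j\}$ is a molecular family. Writing
$\partial^\gamma J_mh=\sum_j(\partial^\gamma J_m\psi_j)*(\varphi_j*h)$ and using Lemma \ref{LPT}, we
see that $\partial^\gamma J_m$ is bounded on $\cT^m_{L^2,L^2}$. In view of \eqref{trace}, (iv) implies
(ii). For the converse, expand $(1-\Delta)^m=\sum_{|\gamma|\le m}c_\gamma\partial^{2\gamma}$ and take
$h_\gamma:=c_\gamma\partial^\gamma J_m(J_mV)$.
\end{proof}

The homogeneous inequality, which was treated for $s=1$ in \cite{MV02}, follows by scaling. For a
uniformly locally square integrable $h$, the identity $V=(-\Delta)^{s/2}h$ means that
$\langle V,\phi\rangle=\int h\,(-\Delta)^{s/2}\phi$ for all $\phi\in C_c^\infty$.

\begin{theorem}\label{thm-hom}
Let $s\in(0,\infty)$. A distribution $V$ satisfies
\[
|\langle V,|u|^2\rangle|\le A\|(-\Delta)^{s/2}u\|_{L^2}^2\qquad(u\in C_c^\infty)
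\]
for some $A$ if and only if $V=(-\Delta)^{s/2}h$, where $h$ satisfies, for some $B$,
\[
\|hu\|_{L^2}\le B\|(-\Delta)^{s/2}u\|_{L^2}\qquad(u\in C_c^\infty).
\]
The least possible constants $A$ and $B$ are comparable.
\end{theorem}

\begin{proof}
For $\varepsilon\ge0$, put $\Lambda_\varepsilon:=(\varepsilon^2-\Delta)^{s/2}$ and
\[
A_\varepsilon(V):=\sup_{0\ne u\in C_c^\infty}\frac{|\langle V,|u|^2\rangle|}{\|\Lambda_\varepsilon u\|_{L^2}^2},
\qquad
B_\varepsilon(h):=\sup_{0\ne u\in C_c^\infty}\frac{\|hu\|_{L^2}}{\|\Lambda_\varepsilon u\|_{L^2}}.
\]
Both quantities are nonincreasing in $\varepsilon$. By density, $B_1$ is the norm of
$\cT^s_{L^2,L^2}$. Applying Theorem \ref{thm-Sch} to $\varepsilon^{-2s}V(\cdot/\varepsilon)$, we get
\begin{equation}\label{scale}
A_\varepsilon(V)\sim B_\varepsilon(\Lambda_\varepsilon^{-1}V)\quad\text{uniformly in }\varepsilon>0.
\end{equation}

Suppose that $V=\Lambda_0h$ and $B_0(h)<\infty$. By \cite[Chapter V, Lemma 2]{St}, there are finite
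measures $\nu_\varepsilon$, with total variation independent of $\varepsilon$, such that
$\Lambda_0\phi=\nu_\varepsilon*\Lambda_\varepsilon\phi$ for $\phi\in\mathcal S$. Since $h$ is uniformly
locally square integrable, Fubini's theorem shows that $V\in\mathcal S'$ and
$\Lambda_\varepsilon^{-1}V=\nu_\varepsilon*h$. The norm $B_0$ is translation invariant, so Minkowski's
inequality and \eqref{scale} give $A_\varepsilon(V)\ls B_0(h)$. Letting $\varepsilon\to0$ yields
$A_0(V)\ls B_0(h)$.

Conversely, suppose that $A_0(V)<\infty$, and put $h_\varepsilon:=\Lambda_\varepsilon^{-1}V$ for
$\varepsilon\in(0,1]$. By \eqref{scale}, $B_\varepsilon(h_\varepsilon)\ls A_0(V)$. Hence the $L^2$ norms
of $h_\varepsilon$ on unit cubes are uniformly bounded. Along a sequence $\varepsilon\to0$, the
functions $h_\varepsilon$ converge weakly in $L^2((1+|x|)^{-n-s}dx)$ to some $h$. Lower semicontinuity
gives $B_0(h)\ls A_0(V)$.

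It remains to identify $V$. Let $\phi\in C_c^\infty$. By the Fourier transform,
$\Lambda_\varepsilon\phi\to\Lambda_0\phi$ uniformly. For $x\notin\supp\phi$, analytic continuation in
the order of the rescaled formula \eqref{sub} gives
\[
\Lambda_\varepsilon\phi(x)=\frac1{\Gamma(-s/2)}\int_0^\infty
e^{-\varepsilon^2\tau}\tau^{-\frac s2-1}\,\cW_\tau*\phi(x)\,d\tau,
\]
where $1/\Gamma$ vanishes at the poles of $\Gamma$. Thus
$|\Lambda_\varepsilon\phi(x)|\le C_\phi(1+|x|)^{-n-s}$ for all $x$ and all $\varepsilon\in(0,1]$. By
dominated convergence, $\Lambda_\varepsilon\phi\to\Lambda_0\phi$ in $L^2((1+|x|)^{n+s}dx)$. Therefore
$\langle V,\phi\rangle=\int h_\varepsilon\Lambda_\varepsilon\phi\to\int h\Lambda_0\phi$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] For $s\le1$ and for $s>n/2$, criteria for \eqref{form} are contained in
\cite{MV02,MV04,CO,NS,BS}. We are not aware of an earlier one for $1<s\le n/2$.
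\item[(ii)] The relative form bound of $V$ with respect to $(-\Delta)^s$ is comparable to
$\inf_{\varepsilon>0}A_\varepsilon(V)$, because
$(\varepsilon^2+|\xi|^2)^s\sim\varepsilon^{2s}+|\xi|^{2s}$. By \eqref{scale}, $V$ is infinitesimally form
bounded if and only if $B_\varepsilon(\Lambda_\varepsilon^{-1}V)\to0$ as $\varepsilon\to\infty$. For $s=1$,
this property was characterized in \cite{MV05}.
\end{enumerate}
\end{remark}

\subsection{Weighted, Variable, Mixed-Norm, and Morrey Spaces}\label{s43}

We refer to \cite{SHYY} and \cite[Section 4]{CJY} for the definitions of the following spaces.

\begin{theorem}
Let $s,t\in(0,\infty)$ and let $X$ be one of the following:
\begin{enumerate}
\item[\rm(i)] the weighted space $L^p(\omega)$, with $p\in(1,\infty)$ and $\omega\in A_p$;
\item[\rm(ii)] the variable space $L^{p(\cdot)}$, with $p(\cdot)$ globally log-H\"older continuous and
$1<\inf p\le\sup p<\infty$;
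\item[\rm(iii)] the mixed-norm space $L^{\vec p}$, with $\vec p\in(1,\infty)^n$;
\item[\rm(iv)] the Morrey space $M^p_r$, with $1<r\le p<\infty$.
\end{enumerate}
Then a distribution $V$ is a multiplier from $H^{s,X}$ to $H^{-t,X}$ if and only if
$J_tV\in\cT^s_{X,X}$ and $J_sV\in\cT^t_{X',X'}$. Moreover, Theorem \ref{thm-1} holds for any two spaces
from this list.
\end{theorem}

\begin{proof}
By Theorems \ref{thm-1} and \ref{thm-2}, it suffices to check Assumption \ref{A1}. In cases
(i)--(iii), $X'$ is a space of the same kind, and the boundedness of $\cM$ is proved in \cite{Mu},
\cite{DHHR}, and \cite[Lemma 3.5]{HLYY}, respectively. In case (iv), $\cM$ is bounded on $X$ by
\cite{CF}. The space $X'$ is a block space by \cite{ST}, and $\cM$ is bounded on it by \cite{CH}.
\end{proof}

\end{document}
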